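\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[2]{\langle #1,#2\rangle}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Small Approximations to the Vietoris--Rips Filtration\\ in All Dimensions at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheehy's sparse Vietoris--Rips filtration has linear size on $n$ points of doubling dimension $d$, but when simplices of all dimensions are counted, the constant is doubly exponential in $d$.
McCabe's lower bound shows that this is unavoidable for approximation factors below $\sqrt2$.
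We show that it can be avoided for every factor $c>\sqrt2$.
For each such $c$ we construct a filtered simplicial complex with $2^{O(d^2\log^3 d)}n$ simplices in total that is $c$-homotopy interleaved with the entire Vietoris--Rips filtration.
In particular, every finite metric space has a constant-factor approximation of size $n^{O(\log n(\log\log n)^3)}$.
We also prove that no constant factor can be achieved with polynomially many simplices.
Thus the worst-case size drops from exponential to quasi-polynomial at $\sqrt2$, and it stays superpolynomial for every constant factor.
\end{abstract}

\section{Introduction}

Approximation theory for metric spaces offers many trades of accuracy for size, and some of them need no assumption on the input.
Topological data analysis has had fewer options.
Its small constant-factor approximations assume that either the data or the homology of interest is low-dimensional.
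The aim of this paper is to determine what can be done without either assumption.

The object to be approximated is the Vietoris--Rips filtration of an $n$-point metric space of doubling dimension $d$.
Sheehy~\cite{sheehy} gave a $(1+\e)$-approximation with $(1/\e)^{O(kd)}n$ simplices of dimension $k$.
The dimension of his complex can be exponential in $d$, so the bound on its total size is $2^{(1/\e)^{O(d)}}n$.
For a general metric, $d$ can be as large as $\lceil\lg n\rceil$, and the complex can have $2^n-1$ simplices.
McCabe~\cite{mccabe} recently proved that size $2^{n/3}$ is necessary for every factor $c<\sqrt2$.
For larger constants, his lower bounds are superlinear but polynomial, and we know of no earlier subexponential upper bound.

We close most of this gap.
Let $0<\e\le\frac12$ and $b=\frac d\e\lg\frac1\e$.
We build a $(\sqrt2+\e)$-approximation to the whole filtration with
\[
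  2^{O(b^2\log^3 b)}\,n \text{ simplices and dimension } O(b^2\log b)
\]
(Theorem~\ref{thm:main}).
It is an approximation up to homotopy interleaving, so it approximates the persistence diagram in every degree and over every field.
For fixed $\e$, the dependence on $d$ falls from doubly exponential to $2^{O(d^2\log^3d)}$, and the size is quasi-polynomial for every metric.
The constant $\sqrt2$ is optimal by McCabe's theorem.
Quasi-polynomial size is also necessary: for every $c$ there is a $\gamma>0$ such that $c$-approximations need $2^{\Omega(\log^{1+\gamma}n)}$ simplices in the worst case (Theorem~\ref{thm:lower}).

The main tool is a map on probability measures, which sends a measure to a Gibbs distribution concentrated near its medians.
Iterating this map does not change the persistent topology.
After a few iterations, however, its image has small packing numbers, and so it can be replaced by a small nerve.

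\paragraph*{Outline}
Sections~\ref{sec:related} and~\ref{sec:background} cover earlier work and definitions.
Section~\ref{sec:frac} replaces diameters by average distances, which is the only step that costs more than a factor $1+O(\e)$.
Section~\ref{sec:gibbs} studies the Gibbs map.
Section~\ref{sec:one} uses it to compress a single scale, and Section~\ref{sec:assemble} joins the scales into a filtration.
The upper and lower bounds are proved in Section~\ref{sec:guarantees}.
Section~\ref{sec:algorithm} gives the consequences for computing diagrams.

\section{Related Work}\label{sec:related}

Sheehy's construction has been recast using simplicial maps~\cite{dfw} and greedy permutations~\cite{cjs}, with size bounds of the same form.
Choudhary, Kerber, and Raghvendra obtained smaller complexes in normed spaces, with bounds that depend on the ambient dimension~\cite{ckr1,ckr2}.
For arbitrary metrics they obtained polynomial size with a polylogarithmic approximation factor~\cite{ckr1}.
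Kolbe and Mayr~\cite{km} study additive approximations and the hardness of computing barcodes.
The lower bounds to which ours should be compared are those of McCabe~\cite{mccabe}.

The result closest in spirit to our dimension bound is due to Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski~\cite{frick}.
Using Morse theory, they bound the $\mathbb Z/2$-index of a complex with $v$ vertices and $f$ maximal cells by $O(\log v\log f)$.
We need to control a whole filtration and to count its simplices, and we use a sampling argument instead.
Our lower bound is inspired by the subexponential triangulations of projective space of Adiprasito, Avvakumov, and Karasev~\cite{aak}.
The additional requirement here is that all noncontractible loops be long.

Several ingredients are borrowed.
The filtration of Section~\ref{sec:frac} is a simplicial version of the $1$-\v Cech thickening of Adams, M\'emoli, Moy, and Wang~\cite{ammw}.
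The Gibbs iteration is an instance of alternating minimization~\cite{ct}.
Replacing a measure by a small sample is familiar from game theory~\cite{lmm}, and bounding packings by relative entropy is familiar from statistics~\cite{yb}.
Our cover uses the exponential shifts of Miller, Peng, and Xu~\cite{mpx} together with the local lemma, as in Filtser's sparse covers~\cite{filtser}.

\section{Background}\label{sec:background}

\paragraph*{Metrics and measures}
Let $(P,\dist)$ be a metric space with $n\ge2$ points.
Its \textbf{doubling dimension} is the least integer $d$ such that every ball is covered by $2^d$ balls of half the radius.
Thus $1\le d\le\lceil\lg n\rceil$.
The Vietoris--Rips complex $\rips_\alpha$ consists of the nonempty subsets of diameter at most $\alpha$.

All measures are probability measures, and a point is identified with its Dirac measure.
The realization $|K|$ of a simplicial complex $K$ is the space of measures supported on its simplices.
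The average distance between two measures is
\[
  \av\mu\nu:=\sum_{x,y}\mu(x)\nu(y)\dist(x,y).
\]
It is symmetric and satisfies $\av\mu\nu\le\av\mu\xi+\av\xi\nu$.

\paragraph*{Approximations}
A persistence diagram is a \textbf{$c$-approximation} to another if some bijection between them, with diagonal points allowed, changes births and deaths by factors of at most $c$.
Two diagrams of spaces indexed by $\alpha>0$ are \textbf{$c$-interleaved} if there are natural maps $A_\alpha\to B_{c\alpha}$ and $B_\alpha\to A_{c\alpha}$ whose composites are the structure maps.
Two diagrams are \textbf{weakly equivalent} if they are joined by a zigzag of natural maps that are weak homotopy equivalences at every index.
They are \textbf{$c$-homotopy interleaved} if they are weakly equivalent to $c$-interleaved diagrams~\cite{bl}.
For finite filtrations, this implies that their persistence diagrams are $c$-approximations of each other~\cite{chazal}.

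We use two further facts.
First, a $c$-homotopy interleaving and a $c'$-homotopy interleaving compose to a $c''$-homotopy interleaving for every $c''>cc'$.
This is the triangle inequality of~\cite{bl} on a logarithmic scale.
Second, two sequences $A_0\to A_1\to\cdots$ and $B_0\to B_1\to\cdots$ are weakly equivalent if there are homotopy equivalences $A_\ell\to B_\ell$ that commute with the structure maps up to homotopy.
Indeed, the finite mapping telescopes of the first sequence map naturally to both sequences.

\paragraph*{Subdivisions and cylinders}
The $q$-fold \textbf{edgewise subdivision}~\cite{eg} of a complex with ordered vertices cuts each $k$-simplex into $q^k$ simplices.
Within each piece, every barycentric coordinate varies by at most $1/q$.

For a simplicial map $\phi:A\to B$ between disjoint complexes, let $\Cyl(\phi)$ consist of $B$ and all faces of the sets $\sigma\cup\phi(\sigma)$ for $\sigma\in A$.
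The retraction onto $B$ given by $\phi$ is contiguous to the identity.
So $B\hookrightarrow\Cyl(\phi)$ is a homotopy equivalence, and $A\hookrightarrow\Cyl(\phi)$ is homotopic to $\phi$.

\paragraph*{Entropy}
We write $H$ for entropy and $\KL$ for relative entropy, both with natural logarithms.
We use the chain rule and the data processing inequality~\cite{cover}.
The latter implies, for every event $B$, that
\begin{equation}\label{eq:dp}
  \KL(\nu\,\|\,\pi)\ge\nu(B)\ln(1/\pi(B))-\ln2.
\end{equation}
We also use the Gibbs principle: $\sum_y\nu(y)\phi(y)-H(\nu)$ is minimized by $\nu\propto e^{-\phi}$, and the minimum is $-\ln\sum_ye^{-\phi(y)}$.

\section{The Fractional \v Cech Filtration}\label{sec:frac}

Let $X$ be a finite metric space.
The \textbf{fractional \v Cech complex} $\cech_\alpha(X)$ consists of the nonempty sets $\sigma\subseteq X$ such that every measure $\mu$ on $\sigma$ has a point $y\in X$ with $\av\mu y\le\alpha$.
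A measure $\nu$ on $X$ \textbf{witnesses} $\sigma$ at scale $\alpha$ if $\av x\nu\le\alpha$ for all $x\in\sigma$.

\begin{lemma}\label{lem:frac}
Every nonempty set witnessed at scale $\alpha$ belongs to $\cech_\alpha$.
Moreover, $\rips_\alpha\subseteq\cech_\alpha\subseteq\rips_{2\alpha}$.
\end{lemma}
\begin{proof}
If $\nu$ witnesses $\sigma$ and $\mu$ is a measure on $\sigma$, then $\av\mu\nu\le\alpha$.
So $\av\mu y\le\alpha$ for some $y$ in the support of $\nu$.
A simplex of $\rips_\alpha$ is witnessed by any of its vertices.
Finally, if $\{x,x'\}\in\cech_\alpha$, then the uniform measure on this pair gives a point $y$ with $\dist(x,y)+\dist(x',y)\le2\alpha$.
\end{proof}

Hence $\{\cech_{\alpha/\sqrt2}\}_\alpha$ is $\sqrt2$-interleaved with $\rips$.
We will approximate $\cech$ within a factor arbitrarily close to $1$.

\section{The Gibbs Map}\label{sec:gibbs}

In this section and the next, we work at scale $1$ in a finite metric space $X$.
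Fix $0<\eta\le\frac1{14}$ and $L\ge1$.
We assume a set $V\subseteq X$ such that every point of $X$ is within $\eta$ of $V$, and
\begin{equation}\label{eq:growth}
  \sum_{y\in V}e^{-L\av\mu y}\le e^L\quad\text{for every measure $\mu$ on $X$.}
\end{equation}
By convexity, it is enough to check \eqref{eq:growth} for Dirac measures.
Put
\[
  \beta:=L/\eta,\qquad a:=1+7\eta,\qquad\theta:=1+8\eta,\qquad\kappa:=e^{13}.
\]
The \textbf{Gibbs map} $T$ sends a measure $\mu$ on $X$ to the measure on $V$ given by
\[
  T\mu(y)\propto e^{-\beta\av\mu y}.
\]
For $\mu\in|\cech_1(X)|$ we write $\mu_i:=T^i\mu$.
We compare measures in the pseudometric
\[
  \rho(\mu,\nu):=\max_{x\in X}|\av x\mu-\av x\nu|.
\]

\subsection{Properties of the Iterates}

\begin{lemma}\label{lem:iter}
Let $\mu,\mu'\in|\cech_1(X)|$.
\begin{enumerate}
\item For all $i\ge0$, $\av{\mu_i}{\mu_{i+1}}\le a<2$.
\item Let $i\ge1$ and $x\in X$, draw $Y$ from $\mu_i$, and put $W=\dist(x,Y)-\av x{\mu_i}$.
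Then $\E e^{\lambda W}\le e^{\kappa\lambda^2}$ for $|\lambda|\le1$.
\item If $\rho(\mu_i,\mu'_i)\le t\le\frac1{2\beta}$, then $\rho(\mu_{i+1},\mu'_{i+1})\le8\beta t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the Gibbs principle, $T\xi$ minimizes $\av\xi\nu-H(\nu)/\beta$ over measures $\nu$ on $V$.
The same principle and \eqref{eq:growth} give, for every $\xi$ on $X$ and $\nu$ on $V$,
\begin{equation}\label{eq:ent}
  H(\nu)/\beta\le\eta(\av\xi\nu+1).
\end{equation}
Some $y\in V$ has $\av{\mu_0}y\le1+\eta$, so $\av{\mu_0}{\mu_1}-H(\mu_1)/\beta\le1+\eta$.
By \eqref{eq:ent}, $\av{\mu_0}{\mu_1}\le\frac{1+2\eta}{1-\eta}\le a$.

For $i\ge1$, let $E_i:=\av{\mu_i}{\mu_{i+1}}-(H(\mu_i)+H(\mu_{i+1}))/\beta$.
Compare the minimizer $\mu_2$ with the measure obtained from $\mu_0$ by moving each point to its nearest point of $V$.
This gives
\[
  E_1\le\av{\mu_0}{\mu_1}+\eta-H(\mu_1)/\beta\le1+2\eta.
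\]
Comparing the minimizer $\mu_{i+2}$ with $\mu_i$ gives $E_{i+1}\le E_i$.
Two applications of \eqref{eq:ent} now yield $\av{\mu_i}{\mu_{i+1}}\le\frac{1+4\eta}{1-2\eta}\le a$.

(2) Let $u(y):=\av{\mu_{i-1}}y$.
By (1) and the triangle inequality, $|W|\le\av Y{\mu_i}\le u(Y)+2$.
Also by (1), $\min_Vu\le2$, so $\mu_i(y)\le e^{2\beta-\beta u(y)}$.
We split according to whether $u(y)\le4$, and use \eqref{eq:growth} and $\beta\ge14L$:
\[
  \E e^{2u(Y)}\le e^8+e^{2\beta}e^{-4(\beta-2-L)}\sum_{y\in V}e^{-Lu(y)}\le e^8+e^{8+5L-2\beta}\le e^8+1.
\]
So $\E e^{2|W|}\le\kappa$.
The claim follows from $\E W=0$ and the inequality $e^{\lambda W}\le1+\lambda W+\lambda^2e^{2|W|}$.

(3) The ratio $\mu'_{i+1}(y)/\mu_{i+1}(y)$ lies between $e^{-2\beta t}$ and $e^{2\beta t}$.
Hence $|\mu'_{i+1}(y)-\mu_{i+1}(y)|\le4\beta t\,\mu_{i+1}(y)$.
For every $x$, we have $|\dist(x,y)-\av x{\mu_i}|\le\av y{\mu_i}$, and so
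\[
  \Bigl|\sum_y(\mu'_{i+1}(y)-\mu_{i+1}(y))(\dist(x,y)-\av x{\mu_i})\Bigr|\le4\beta t\av{\mu_{i+1}}{\mu_i}\le8\beta t.
\]
The left side equals $|\av x{\mu'_{i+1}}-\av x{\mu_{i+1}}|$.
\end{proof}

\subsection{Packing the Image}

For a positive integer $j$, define
\[
  J:=3\kappa j\beta^2,\qquad M:=\lceil5e^{2J}\rceil,\qquad m:=\lceil3\ln(6M)\rceil,\qquad\delta:=\frac\eta{4m+5}.
\]
Fix the least odd $j$ for which
\begin{equation}\label{eq:j}
  2^{j-1}\delta^2\ge16\kappa\ln(4M).
\end{equation}
Since $1/\eta\le\beta$, this holds as soon as $2^j$ exceeds a constant times $j^3\beta^8$.
Therefore $j=O(\log\beta)$ and $m=O(\beta^2\log\beta)$.
These parameters depend only on $\eta$ and $L$.
Let
\[
  S:=\{\mu_j:\mu\in|\cech_1(X)|\}.
\]

The next lemma is the heart of the construction.
The idea is that a sample from $\mu_i$ predicts $\mu_{i+1}$ so well that a sample twice as large from $\mu_{i+1}$ carries only $O(\beta^2)$ new information.

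\begin{lemma}\label{lem:pack}
For each $p\in X$, any subset of $\{\nu\in S:\av p\nu\le4\}$ with pairwise $\rho$-distances greater than $\delta$ has fewer than $M$ elements.
\end{lemma}
\begin{proof}
Let $s_i:=2^{i-1}\lceil\beta\rceil$.
For a sequence $\mathbf y$ of points, let $\hat{\mathbf y}$ be its empirical measure.
We define measures $\Pi_i$ on $V^{s_i}$ that depend only on $p$.
Let $\Pi_1:=\pi^{\otimes s_1}$, where $\pi(y)\propto e^{-L\dist(p,y)}$ on $V$.
To sample from $\Pi_{i+1}$, draw $\mathbf y$ from $\Pi_i$ and then draw $s_{i+1}$ independent points from $T\hat{\mathbf y}$.

Suppose that $\av p{\mu_j}\le4$, and put $D_i:=\KL(\mu_i^{\otimes s_i}\|\Pi_i)$.
We first show that $D_j\le J$.
Lemma~\ref{lem:iter}(1) gives $\av p{\mu_1}\le2j+2$, and \eqref{eq:growth} gives $\pi(y)\ge e^{-L\dist(p,y)-L}$.
So $D_1\le s_1L(2j+3)\le j\beta^2$.
By data processing and the chain rule,
\[
  D_{i+1}\le D_i+s_{i+1}\,\E_{\mathbf y}\KL(\mu_{i+1}\|T\hat{\mathbf y}),
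\]
where $\mathbf y$ is drawn from $\mu_i^{\otimes s_i}$.
Put $\Delta(z):=\av{\hat{\mathbf y}}z-\av{\mu_i}z$.
The definition of $T$ gives
\[
  \KL(\mu_{i+1}\|T\hat{\mathbf y})=\beta\sum_z\mu_{i+1}(z)\Delta(z)+\ln\sum_z\mu_{i+1}(z)e^{-\beta\Delta(z)}.
\]
The first term has mean zero.
Lemma~\ref{lem:iter}(2) with $\lambda=-\beta/s_i$ gives $\E e^{-\beta\Delta(z)}\le e^{\kappa\beta^2/s_i}$ for every $z$.
By Jensen's inequality, the second term has mean at most $\kappa\beta^2/s_i$.
Thus $D_{i+1}\le D_i+2\kappa\beta^2$, and so $D_j\le J$.

Now suppose that $\nu^1,\dots,\nu^M$ contradict the lemma.
For each pair $k\ne l$, choose a point $x_{kl}=x_{lk}$ whose average distances to $\nu^k$ and $\nu^l$ differ by more than $\delta$.
Let
\[
  B_k:=\{\mathbf y\in V^{s_j}:|\av{x_{kl}}{\hat{\mathbf y}}-\av{x_{kl}}{\nu^k}|\le\delta/2\text{ for all }l\ne k\}.
\]
These sets are disjoint.
Apply the Chernoff bound, using Lemma~\ref{lem:iter}(2) with $\lambda=\pm\delta/(4\kappa)$.
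It shows that a sample from $\nu^k$ misses $B_k$ with probability at most $2Me^{-s_j\delta^2/(16\kappa)}$, which is at most $\frac12$ by \eqref{eq:j}.
Then \eqref{eq:dp} gives $\Pi_j(B_k)\ge e^{-2J}/4$.
Summing over $k$ gives $M\le4e^{2J}$, a contradiction.
\end{proof}

\section{Compressing a Single Scale}\label{sec:one}

We now show that the inclusion of $\cech_1(X)$ in $\cech_\theta(X)$ passes through a small complex.
Put $\omega:=\frac12\delta(8\beta)^{-j}$.

\begin{lemma}\label{lem:one}
There are a simplicial complex $N$, a continuous map $f:|\cech_1(X)|\to|N|$, and a simplicial map $g:N\to\cech_\theta(X)$ with the following properties.
\begin{enumerate}
\item $N$ consists of the faces of at most $M|V|$ simplices, each with at most $m$ vertices.
\item For every $\mu\in|\cech_1(X)|$, there is a vertex of $N$ whose open star contains $f(\mu')$ for all $\mu'\in|\cech_1(X)|$ with $\rho(\mu,\mu')\le\omega$.
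\item $g\circ f$ is homotopic to the inclusion.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a maximal subset of $S$ with pairwise distances greater than $\delta$.
By Lemma~\ref{lem:iter}(1), each $u\in S$ has a point $g(u)\in V$ with $\av{g(u)}u\le a<2$.
So Lemma~\ref{lem:pack} shows that $|U|\le M|V|$, and that fewer than $M$ elements of $U$ lie within distance $2$ of any $u\in U$.

\emph{The complex.}
Give each $v\in U$ an independent exponential random variable $\zeta_v$ of mean $1$.
The \textbf{score} of $v$ at a measure $\nu$ is $\zeta_v-\rho(\nu,v)/(4\delta)$.
For $u\in U$, consider the elements $v\in U$ with $\rho(u,v)\le1$.
Let $\Lambda(u)$ consist of those whose score at $u$ is at most $1$ below the best among them.
Call $u$ \emph{bad} if $\zeta_u>m$ or $|\Lambda(u)|>m$.

If $|\Lambda(u)|>m$, then the top $m$ scores all exceed the next one by at most $1$.
Condition on which elements have the top $m$ scores and on the values of the other scores.
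The top $m$ scores are then independent.
By memorylessness, each exceeds the $(m+1)$st score by more than $1$ with probability at least $1/e$.
So $u$ is bad with probability at most $e^{-m}+(1-1/e)^m\le\frac1{3M}$.
This event is independent of the family of all such events at distance more than $2$ from $u$.
The Lov\'asz local lemma~\cite{as} applies when each event has probability at most $\frac1{eM}$ and depends on fewer than $M$ others.
We can therefore fix the $\zeta_v$ so that no element is bad.

Now any $v$ with $\rho(u,v)>4\delta(m+1)=\eta-\delta$ has score less than $-1$ at $u$, whereas $u$ itself has a nonnegative score.
So $\Lambda(u)$ lies within distance $\eta-\delta$ of $u$.
It also contains every $v\in U$ whose score at $u$ is at most $1$ below the best in all of $U$.
Let $N$ consist of the faces of the sets $\Lambda(u)$.
This gives (1).
The measure $u$ witnesses $g(\Lambda(u))$ at scale $a+\eta=\theta$, so $g$ is simplicial.

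\emph{The map.}
Let $\mathrm{gap}_v(\nu)$ be the best score at $\nu$ minus the score of $v$ at $\nu$.
Moving $\nu$ a distance $t$ changes each gap by at most $t/(2\delta)$.
Define
\[
  f(\mu)(v)\propto\max\{0,\tfrac12-\mathrm{gap}_v(\mu_j)\}.
\]
This is continuous in $\mu$.
If $u\in U$ is within $\delta$ of $\mu_j$, then the support of $f(\mu)$ lies in $\Lambda(u)$.
Hence $f(\mu)\in|N|$, and every $v$ in its support has $\rho(v,\mu_j)\le\eta$.

If $\rho(\mu,\mu')\le\omega$, then $j$ applications of Lemma~\ref{lem:iter}(3) give $\rho(\mu_j,\mu'_j)\le\delta/2$.
A vertex with gap $0$ at $\mu_j$ then has gap at most $\frac14$ at $\mu'_j$.
This proves (2).

\emph{The homotopy.}
For a measure $\nu$ with $\min_x\av x\nu<\theta$, define a measure on $X$ by
\[
  \chi(\nu)(x)\propto\max\{0,\theta-\av x\nu\}.
\]
It depends continuously on $\nu$, and it lies in $|\cech_\theta(X)|$ because $\nu$ witnesses its support.
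Define also $\mu^*(x)\propto\mu(x)\chi(\mu_1)(x)$, which is possible because $\av\mu{\mu_1}<\theta$.
As functions of $\mu$ with values in $|\cech_\theta(X)|$,
\[
  \mu\simeq\mu^*\simeq\chi(\mu_1)\simeq\chi(\mu_3)\simeq\dots\simeq\chi(\mu_j)\simeq g(f(\mu)).
\]
The first two homotopies are linear, since the support of $\mu^*$ lies in the supports of both $\mu$ and $\chi(\mu_1)$.
For the middle ones, apply $\chi$ along the segment from $\mu_i$ to $\mu_{i+2}$.
Every $\nu$ on this segment has $\av{\mu_{i+1}}\nu\le a<\theta$, so $\chi(\nu)$ is defined.
The last homotopy is linear, since $\mu_j$ witnesses the union of the two supports at scale $\theta$.
This proves (3).
\end{proof}

\section{Joining the Scales}\label{sec:assemble}

We return to the input $P$ and fix $0<\e\le\frac12$.
Set $\eta:=\e/100$ and $L:=1+d\ln(4/\eta)$, so that $\beta=O(b)$.
The scale at \textbf{level} $\ell\in\mathbb Z$ is $\alpha_\ell:=\theta^\ell$.

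\subsection{Nets and Clusters}

Order $P$ greedily, so that each point is as far as possible from its predecessors.
Let $r(p)$ be the distance from $p$ to its predecessors, with $r=\infty$ for the first point.
The nets $V_\ell:=\{p:r(p)>\eta\alpha_\ell\}$ shrink as $\ell$ grows.
The points of $V_\ell$ are more than $\eta\alpha_\ell$ apart, and every point of $P$ is within $\eta\alpha_\ell$ of one of them.

Measure distances in units of $\alpha_\ell$.
By repeated halving, a ball of radius $t\ge1$ contains at most $(4t/\eta)^d$ points of $V_\ell$.
Since $t\le e^{t-1}$ and $L\ge d+1$, every $x\in P$ satisfies
\[
  \sum_{y\in V_\ell}e^{-L\dist(x,y)}\le\sum_{t=1}^\infty(4t/\eta)^de^{-L(t-1)}\le(4/\eta)^d\sum_{t=1}^\infty e^{-(t-1)}\le e^L.
\]
So \eqref{eq:growth} holds at every level.

A \textbf{cluster} at level $\ell$ is a component of the graph that joins points at distance at most $2\alpha_\ell$.
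Every simplex of $\cech_{\alpha_\ell}(P)$ lies in one cluster, and so do the points $y$ in its definition.
Thus $\cech_{\alpha_\ell}(P)$ is the disjoint union of the complexes $\cech_{\alpha_\ell}(X)$ over the clusters $X$.
Each point also lies in the same cluster as its nearest net point.
Call $X$ \textbf{quiet} if $|V_\ell\cap X|=1$, and \textbf{busy} otherwise.

\begin{lemma}\label{lem:busy}
The sum of $|V_\ell\cap X|$ over all levels $\ell$ and all busy clusters $X$ at level $\ell$ is $e^{O(L)}n$.
\end{lemma}
\begin{proof}
Let $v$ be a net point in a busy cluster.
Some edge of the cluster leaves the Voronoi cell of $v$, so another net point $v'$ has $\dist(v,v')\le(2+2\eta)\alpha_\ell\le3\alpha_\ell$.
Charge $(v,\ell)$ to the later point $p$ of $v$ and $v'$ in the greedy order.
Then $\eta\alpha_\ell<r(p)\le3\alpha_\ell$, which holds for $O(\eta^{-1}\log\eta^{-1})=e^{O(L)}$ levels.
At each of them, \eqref{eq:growth} allows at most $e^{4L}$ net points within $3\alpha_\ell$ of $p$.
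\end{proof}

For a busy cluster $X$, let $N_X$ be the complex of Lemma~\ref{lem:one}, applied with $V=V_\ell\cap X$ and unit of length $\alpha_\ell$.
For a quiet cluster, $\cech_{\alpha_\ell}(X)$ is a full simplex.
In that case let $N_X$ be one vertex, which $g$ sends to the net point.
Taking disjoint unions over the clusters gives maps
\[
  |\cech_{\alpha_\ell}(P)|\xrightarrow{\ f_\ell\ }|N_\ell|\xrightarrow{\ g_\ell\ }|\cech_{\alpha_{\ell+1}}(P)|
\]
whose composite is homotopic to the inclusion.

\subsection{From Maps to Inclusions}

Let $X^+$ be the cluster at level $\ell+1$ that contains $X$.
The map $f_{\ell+1}g_\ell$ sends $|N_X|$ to $|N_{X^+}|$.
To make it simplicial, let $N'_X$ be the $q$-fold edgewise subdivision of $N_X$, where $q:=\lceil m/\omega\rceil$.

Take two points in one simplex of $N'_X$.
Their images under $g_\ell$ are at $\ell_1$-distance at most $m/q$, and they are supported on a common set of diameter at most $2\alpha_{\ell+1}$.
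In units of $\alpha_{\ell+1}$, their $\rho$-distance is therefore at most $m/q\le\omega$.
By Lemma~\ref{lem:one}(2), $f_{\ell+1}g_\ell$ sends each open vertex star of $N'_X$ into an open vertex star of $N_{X^+}$.
This is also true, trivially, when $X^+$ is quiet.
So $f_{\ell+1}g_\ell$ has a simplicial approximation $h_X:N'_X\to N_{X^+}$.
Let $\iota_X:N'_X\to N_X$ be a simplicial approximation to the identity.

We define nested complexes $F_\ell\supseteq N_\ell$.
At all sufficiently low levels the clusters are single points, and we put $F_\ell=N_\ell=P$.
To obtain $F_{\ell+1}$ from $F_\ell$, treat each cluster $X$ of level $\ell$ as follows.
\begin{itemize}
\item If $X$ is quiet and $X^+=X$, then $X^+$ is quiet. Identify the vertex $N_{X^+}$ with $N_X$ and add nothing.
\item Otherwise, add $\Cyl(\iota_X)\cup\Cyl(h_X)$. Here $N'_X$ and $N_{X^+}$ have new vertices, and clusters with the same $X^+$ share $N_{X^+}$.
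\end{itemize}
At high levels there is a single quiet cluster, so the process stops.

\begin{lemma}\label{lem:tel}
Each inclusion $N_\ell\hookrightarrow F_\ell$ is a homotopy equivalence.
Under these equivalences, $F_\ell\hookrightarrow F_{\ell+1}$ is homotopic to $f_{\ell+1}g_\ell$.
\end{lemma}
\begin{proof}
By induction, $F_\ell$ deformation retracts onto $N_\ell$.
Since $\iota_X$ is a homotopy equivalence, $\Cyl(\iota_X)$ deformation retracts onto $N'_X$.
Finally, $\Cyl(h_X)$ deformation retracts onto $N_{X^+}$.
Performing these retractions in order takes $F_{\ell+1}$ onto $N_{\ell+1}$.
On $N_X$, the result is a homotopy inverse of $\iota_X$ followed by $h_X$, and this is homotopic to $f_{\ell+1}g_\ell$.
\end{proof}

Our approximation is the filtration $\F$ given by $\F_\alpha:=F_\ell$ for $\alpha_\ell\le\alpha/\sqrt2<\alpha_{\ell+1}$.

\section{Theoretical Guarantees}\label{sec:guarantees}

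We first bound the error and the size of $\F$.
We then show that polynomial size is impossible for any constant error.

\subsection{The Upper Bound}

\begin{theorem}\label{thm:main}
Let $P$ be an $n$-point metric space of doubling dimension $d$, let $0<\e\le\frac12$, and let $b=\frac d\e\lg\frac1\e$.
The filtration $\F$ is $(\sqrt2+\e)$-homotopy interleaved with the Vietoris--Rips filtration of $P$.
It has dimension $O(b^2\log b)$ and $2^{O(b^2\log^3b)}n$ simplices in total.
The implied constants are absolute.
\end{theorem}
\begin{proof}
We regard a sequence indexed by levels as a diagram that is constant on each interval $[\alpha_\ell,\alpha_{\ell+1})$.
Let $\mathcal A$ be the sequence of spaces $|\cech_{\alpha_\ell}|$ with maps $g_\ell f_\ell$.
Let $\mathcal B$ be the sequence of spaces $|N_\ell|$ with maps $f_{\ell+1}g_\ell$.
The maps $f_\ell$ and $g_\ell$ give a $\theta$-interleaving of $\mathcal A$ and $\mathcal B$.
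At low levels all these maps are the identity of $P$, so the telescope argument of Section~\ref{sec:background} applies.
It shows that $\mathcal A$ is weakly equivalent to $\{\cech_{\alpha_\ell}\}$ and, by Lemma~\ref{lem:tel}, that $\mathcal B$ is weakly equivalent to $\{F_\ell\}$.
The filtration $\{\cech_{\alpha_\ell}\}$ is $\theta$-interleaved with $\cech$.
Rescale by $\sqrt2$ and apply Lemma~\ref{lem:frac}.
Since $\sqrt2\,\theta^2<\sqrt2+\e$, the first claim follows.

Every simplex of $\F$ has at most $2m=O(\beta^2\log\beta)$ vertices.
For a busy cluster $X$, the complex $N'_X$ consists of the faces of at most $q^mM|V_\ell\cap X|$ simplices.
So $N_X$ and the two cylinders on $N'_X$ contribute $O((4q)^mM)\,|V_\ell\cap X|$ simplices, not counting $N_{X^+}$.
A quiet cluster contributes $O(1)$ simplices, and it does so only when it first becomes quiet or when it merges with another cluster.
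The clusters form a laminar family, so this happens $O(n)$ times.
By Lemma~\ref{lem:busy}, the total is $(4q)^mMe^{O(L)}n$.
Finally, $\log q=O(j\log\beta)=O(\log^2\beta)$, $\ln M\le m$, and $\beta=O(b)$.
\end{proof}

Since $d\le\lceil\lg n\rceil$, we obtain a bound with no assumption on the metric.

\begin{corollary}
For every fixed $c>\sqrt2$, the Vietoris--Rips filtration of every $n$-point metric space is $c$-homotopy interleaved with a filtered simplicial complex of size $2^{O(\log^2n\,(\log\log n)^3)}$.
\end{corollary}

For $c<\sqrt2$, there are arbitrarily large spaces on which every such complex has at least $2^{n/3}$ simplices~\cite{mccabe}.
So neither the theorem nor the corollary holds with a constant smaller than $\sqrt2$.

\subsection{The Lower Bound}

\begin{theorem}\label{thm:lower}
For every $c\ge1$, there are a $\gamma>0$ and arbitrarily large $n$-point metric spaces with the following property.
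Any filtered simplicial complex whose persistence diagram over $\mathbb F_2$ is a $c$-approximation to that of $\rips$ has dimension $\Omega(\log^{1+\gamma}n)$.
It therefore has $2^{\Omega(\log^{1+\gamma}n)}$ simplices.
\end{theorem}
\begin{proof}
Let $t:=\lceil c^2\rceil$.
Consider a finite cover $\{O_w\}_{w\in W}$ of the sphere $\mathbb S^{k-1}$ by nonempty open sets, with an involution $w\mapsto\bar w$ such that $O_{\bar w}=-O_w$.
Join two indices when their sets meet.
Call the cover \emph{long} if no walk of at most $3t$ steps leads from any $w$ to $\bar w$.
The cover of $\mathbb S^0$ by its two points is long.

\emph{Long covers with few sets.}
Let $r:=3t+2$ and $\tau:=1/(18tr)$.
Fix a finite cover of the standard simplex in $\mathbb R^r$ by nonempty relatively open sets $B$ of $\ell_\infty$-diameter less than $\tau$.
Choose a point $x^B$ in each $B$, and choose an index at which $x^B$ has a smallest coordinate.
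Let $I(B)$ be the set of all other indices $i$ with $x^B_i>\tau$.
Then $|I(B)|\le r-1$, and $x_i>0$ whenever $x\in B$ and $i\in I(B)$.

We claim that if consecutive members of $B_0,\dots,B_s$ meet and $s\le3t$, then the sets $I(B_0),\dots,I(B_s)$ share an index.
The chosen points differ pairwise by at most $6t\tau=\frac1{3r}$ in each coordinate.
So the largest coordinate of $x^{B_0}$ is at least $\frac2{3r}$ in all of them.
Its index is shared unless it is the chosen smallest coordinate of one of the points.
In that case, all coordinates of all the points are at least $\frac1{3r}>\tau$.
Each of the $s+1<r$ sets then omits exactly one index, and the claim again follows.

View $\mathbb S^{rk-1}$ as the set of points $(x_1y_1,\dots,x_ry_r)$, with $x$ in the simplex and $y_i\in\mathbb S^{k-1}$.
Given a long cover of $\mathbb S^{k-1}$, cover $\mathbb S^{rk-1}$ by the open sets
\[
  \{x\in B\text{ and }y_i\in O_{w_i}\text{ for all }i\in I(B)\},
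\]
one for each $B$ and each tuple $(w_i)_{i\in I(B)}$.
The involution acts on all the $w_i$ at once.
A walk of at most $3t$ steps from an index to its opposite would project, in a shared coordinate, to such a walk in $W$.
So the new cover is long, and it has $O(|W|^{r-1})$ sets.
After $h$ rounds starting from $\mathbb S^0$, we have $k=r^h$ and $\log|W|=O((r-1)^h)$.
That is, $k=\Omega(\log^{1+\gamma}|W|)$, where $1+\gamma=\log r/\log(r-1)$.

\emph{The metric space.}
Let $P$ be the set of pairs $\{w,\bar w\}$.
The distance between two pairs is the smaller of $t+1$ and the length of a shortest walk between them.
For $s\le t$, let $\tilde\rips_s$ consist of the subsets of $W$ whose elements are pairwise within $s$ steps.
Because the cover is long, each simplex of $\rips_s$ has exactly two lifts, which are disjoint, and $\tilde\rips_s\to\rips_s$ is a double covering.

A symmetric partition of unity gives an equivariant map $\mathbb S^{k-1}\to|\tilde\rips_1|$.
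It descends to a map $\mathbb{RP}^{k-1}\to|\rips_1|\subseteq|\rips_t|$.
This map pulls the class of the double covering in $H^1(\rips_t;\mathbb F_2)$ back to the generator of $H^1(\mathbb{RP}^{k-1};\mathbb F_2)$.
The $(k-1)$st power of that generator is nonzero, so $H_{k-1}(\rips_1)\to H_{k-1}(\rips_t)$ is nonzero.
In particular, $n\ge k$.

Thus some bar of degree $k-1$ is born by scale $1$ and dies after scale $t\ge c^2$.
It cannot be matched to the diagonal, so every $c$-approximation has homology in degree $k-1$.
Such a complex contains a simplex with $k$ vertices, together with its $2^k-1$ faces.
\end{proof}

In particular, for no constant approximation factor can the size in Theorem~\ref{thm:main} be lowered to $2^{O(d)}n^{O(1)}$, or the dimension to $O(d)$.

\section{Computing the Diagram}\label{sec:algorithm}

We have not analyzed the time needed to build $\F$.
However, its dimension bound shows that an existing fast construction can be stopped early.
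We use Sheehy's theorem~\cite{sheehy} with his parameter set to $\frac1{10}$.
It gives a $\frac54$-approximation to the persistence diagram of $\rips$ with $2^{O(kd)}n$ simplices of dimension $k\ge1$, constructed in $O(n\log n)$ expected time for fixed $d$.

\begin{corollary}
\begin{enumerate}
\item There is a $K=O(b^2\log b)$ such that the $(K+1)$-skeleton of Sheehy's filtration yields a $(\sqrt2+\e)$-approximation to the persistence diagram of $\rips$ in all degrees.
This skeleton has $2^{O(db^2\log b)}n$ simplices.
\item There is a $K=O(\log^2n\log\log n)$ such that $H_k(\rips_\alpha)\to H_k(\rips_{2\alpha})$ is zero for all $k>K$ and all $\alpha>0$.
So the $(K+1)$-skeleton of $\rips$, which has quasi-polynomial size, yields a $\sqrt2$-approximation in all degrees.
\end{enumerate}
In both cases, one reports the empty diagram in degrees above $K$.
\end{corollary}
\begin{proof}
For (1), let $K$ be the dimension bound of Theorem~\ref{thm:main}.
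In degrees above $K$, the diagram of $\F$ is empty, so the empty diagram is a $(\sqrt2+\e)$-approximation.
In the other degrees, the skeleton has the same diagram as Sheehy's full filtration.

For (2), take the path metric of the $1$-skeleton of $\rips_\alpha$, truncated at $3$, and let $\rips'$ be its Vietoris--Rips filtration.
Apply Theorem~\ref{thm:main} to this metric with $\e=\frac14$, and let $K$ be the resulting dimension bound.
With $c=\sqrt2+\frac14$, the map $H_k(\rips'_1)\to H_k(\rips'_{c^2})$ factors through a zero group for $k>K$.
We have $\rips'_1=\rips_\alpha$, and since $c^2<3$, we also have $\rips'_{c^2}=\rips'_2\subseteq\rips_{2\alpha}$.
Hence every bar in such a degree dies by twice its birth time, and it can be matched to the diagonal within a factor $\sqrt2$.
\end{proof}

\section{Conclusions and Open Problems}

We have located the approximation factor at which the Vietoris--Rips filtration stops requiring exponentially many simplices.
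For every constant above $\sqrt2$, the logarithm of the worst-case size lies between $\log^{1+\gamma}n$ and $\log^{2+o(1)}n$.
The exact exponent, and its dependence on the constant, remain open.

Our gain concerns the filtration as a whole.
We do not improve Sheehy's bound for a fixed low-dimensional skeleton or for factors close to $1$.
Our lower bound counts the faces of a single large simplex, so it leaves open whether the number of long bars is always polynomial.
It would also be useful to construct $\F$ itself in near-linear time, and to obtain a small homotopy interleaving with factor exactly $\sqrt2$.

\end{document}
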